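# Optimal limits on the Lifshitz-Kosevich formula under a mobility gap in the low-field quantum Hall effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hang, Huang and Cheng observed that the Lifshitz-Kosevich (LK) factor X/sinh X describes magneto-oscillations even when the resistance minima are activated. We derive this coexistence and determine its limits for elastic transport at large filling factor. For every symmetric single-peaked conducting band, the amplitude and the resistance minimum obey optimal two-sided bounds, attained by a sharp level and by a flat band. For X ≥ 2 the LK error is below 6% at any oscillation amplitude. The LK formula can be exact if and only if the mobility gap is at most ħω_c/2, and we find the largest gap allowed at each finite order of accuracy. For every band shape, the low-temperature Arrhenius gap is below ħω_c − 2k_BT. This thermal offset is about as large as the intercept previously read as a band width.

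## I. INTRODUCTION

Landau quantization makes the resistivity of a two-dimensional electron system oscillate with the magnetic field B. The Shubnikov-de Haas (SdH) amplitude is commonly fitted to the LK formula [1,2]

$$A\simeq F(B)R(X),\qquad R(X)=\frac{X}{\sinh X},\qquad X=\frac{2\pi^2k_BT}{\hbar\omega_c}. \tag{1}$$

Here ω_c = eB/m*, and F reduces to the Dingle factor in weak fields. In the quantum Hall regime the minima are instead fitted to

$$\rho_{\min}\simeq\rho_0\exp(-\Delta_A/2k_BT), \tag{2}$$

and Δ_A is taken as a measure of the mobility gap Δ.

Equation (1) is normally justified by the smallness of the oscillations. Hang, Huang and Cheng [3] nevertheless found Eqs. (1) and (2) to hold together in an AlGaAs/GaAs sample, with A exceeding the zero-field resistivity. They attributed this to semiclassical states away from the Landau-band tails, and they left the criteria for Eq. (1) open.

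Calculations at large amplitude have used particular line shapes. Examples are the self-consistent Born approximation [4], the harmonic analysis of Endo and Iye [5], and the recent Gaussian model of Zhdanov et al. [6]. A 1/T prefactor in Eq. (2) is known for narrow levels [7], and a model with screening shows that Δ_A need not reflect simple broadening [8]. We know of no optimal bounds that hold independently of the line shape.

In this paper we obtain such bounds. Section II A treats the amplitude and the fitted mass, and Sec. II B the activation gap. Section III determines how accurate Eq. (1) can be for a given gap. In Sec. IV we remove the assumption on the band shape and return to the experiment. Section V concludes.

## II. MODEL AND ANALYSIS

### A. Magneto-oscillations at arbitrary amplitude

We study ρ = (B/ne)²σ_xx, where n is the carrier density. This quantity reduces to ρ_xx at large Hall angle. We make two assumptions.

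1. Scattering is elastic, so ρ is the average, with weight −∂f/∂ε, of a nonnegative T-independent function of the energy ε. Here f is the Fermi function.
2. The filling factor is large, so this function can be taken as periodic with period ħω_c.

Let θ = 2πε/ħω_c, and let φ be the corresponding phase of the chemical potential. The zero-temperature *profile* is a nonnegative measure P on the circle, whose total mass ρ̄ is the background resistivity. Then

$$\rho(\varphi,X)=\int W(\varphi-\theta,X)\,dP(\theta), \tag{3}$$

$$W(\theta,X)=\frac{\pi^2}{2X}\sum_{j\in\mathbb Z}\operatorname{sech}^2\frac{\pi(\theta+2\pi j)}{2X}=1+2\sum_{p\ge1}R(pX)\cos p\theta .$$

Localized states do not contribute to P. A mobility gap of at least Δ means that P is supported in

$$|\theta|\le a,\qquad a=\pi(1-\Delta/\hbar\omega_c).$$

We define

$$A=\tfrac12(\rho_{\max}-\rho_{\min}),\qquad F=2\left|\int e^{i\theta}dP\right|,\qquad Q=\frac{A}{FR(X)} .$$

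Equation (1) is the statement Q ≈ 1. At T > 0 the density increases continuously with the chemical potential, whatever the density of states. Expressing ρ through the filling factor therefore changes the waveform but leaves ρ_max and ρ_min unchanged, as noted for the Gaussian model in Ref. [6].

We call P *single-peaked* if it is nonconstant, even, and nonincreasing on [0,π], with an atom at θ = 0 allowed. This covers spin-unresolved Lorentzian, Gaussian and semielliptic bands, their squares, and their truncations at mobility edges. Cutting such a profile into horizontal layers gives

$$P=\int_{[0,a]}P_b\,dv(b),\qquad v\ge0. \tag{4}$$

The *flat band* P_b is the uniform probability measure on [−b,b], and P_0 is the *sharp level*.

We need some classical identities [9]. For Y > 0, let k be the modulus with πK′/K = Y, where K, K′, E, E′ are the complete elliptic integrals. Both k and K decrease with Y. With z = 2Kζ/π,

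$$\operatorname{sn}z=\frac{\pi}{kK}\sum_{p\ \rm odd}\frac{\sin p\zeta}{\sinh(pY/2)},\qquad \operatorname{dn}^2z=\frac EK+\frac{\pi^2}{K^2}\sum_{p\ge1}\frac{p\cos2p\zeta}{\sinh pY}. \tag{5}$$

With s = sin²ζ and D_j = 1 + s/sinh²[(j−½)Y],

$$\begin{aligned}\operatorname{sn}z&=\frac{2K}{\pi}\sin\zeta\prod_{j\ge1}\frac{1+s/\sinh^2jY}{D_j},\\ \operatorname{cn}z&=\cos\zeta\prod_{j\ge1}\frac{1-s/\cosh^2jY}{D_j},\\ \operatorname{dn}z&=\prod_{j\ge1}\frac{1-s/\cosh^2[(j-\frac12)Y]}{D_j}.\end{aligned}\tag{6}$$

Equation (5) with Y = X, together with Legendre's relation EK′ + E′K − KK′ = π/2, gives

$$W(\theta,X)=\frac{2K}{\pi}\left[E'-k^2K'\operatorname{sn}^2(K\theta/\pi)\right]. \tag{7}$$

Thus W is an increasing function of cos θ. For a flat band, ∂_φρ = [W(φ+b) − W(φ−b)]/2b, which is nonpositive on [0,π]. By Eq. (4), every single-peaked profile has its maximum at φ = 0 and its minimum at φ = π. Only odd harmonics then enter A.

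For the flat band, F = 2 sin b/b, and A/F equals

$$\Phi_b(X)=\sum_{p\ \rm odd}R(pX)\frac{\sin pb}{p\sin b}=\frac{kK'}{2}\,\frac{\operatorname{sn}(2Kb/\pi)}{\sin b},\qquad Y=2X. \tag{8}$$

In particular, Φ_0 = kKK′/π and Φ_{π/2} = kK′/2. Put b* = min(a, π/2).

**Result 1.** *For every single-peaked profile with gap at least Δ, and all X > 0 and 0 < X₁ < X₂,*

$$\Phi_{b^*}(X)\le \frac{A(X)}{F}\le\Phi_0(X), \tag{9}$$

$$\frac{\Phi_0(X_2)}{\Phi_0(X_1)}\le\frac{A(X_2)}{A(X_1)}\le\frac{\Phi_{b^*}(X_2)}{\Phi_{b^*}(X_1)}. \tag{10}$$

*Every value in either interval is attained.*

*Derivation.* Since Φ_{π−b} = Φ_b, Eq. (4) gives

$$A/F=\int_{[0,b^*]}\Phi_b\,dw(b). \tag{11}$$

Here w is the measure (sin b/b)dv, folded about π/2 and normalized. It is independent of T, and every probability measure on [0,b*] arises in this way.

Differentiate the sn series in Eq. (5), use sn′ = cn dn, and apply Eq. (6) with Y = 2X. For s = sin²θ this gives

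$$g(s,X):=\sum_{p\ \rm odd}R(pX)\frac{\cos p\theta}{\cos\theta}=\Phi_0(X)\prod_{j\ge1}\frac{1-s/\cosh^2jX}{\left[1+s/\sinh^2(2j-1)X\right]^2}. \tag{12}$$

On 0 ≤ s ≤ 1, g is a product of positive, decreasing, convex functions, so it has the same three properties. Moreover,

$$\partial_s\ln g=-\sum_{j\ge1}\left[\frac1{\cosh^2jX-s}+\frac2{\sinh^2(2j-1)X+s}\right]$$

increases with X term by term. Hence g(s,X₂)/g(s,X₁) increases with s. This is total positivity of order two, and the comparison that follows is a standard use of that property [10].

Integrating Eq. (12) gives

$$\Phi_b(X)=\frac1{\sin b}\int_0^{\sin b}g(u^2,X)\,du. \tag{13}$$

So Φ_b decreases with b on [0,π/2]. The ratio Φ_b(X₂)/Φ_b(X₁) is a positively weighted mean of an increasing function over the growing interval [0, sin b], so it increases with b. Averaging with Eq. (11) proves Eqs. (9) and (10). Flat bands with 0 ≤ b ≤ b* attain all intermediate values by continuity. ∎

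Put q = e^{−2X}. The series for Φ_{π/2} alternates with decreasing terms, and sinh X/sinh pX ≤ e^{−(p−1)X}. Equation (9) therefore implies

$$1-q\le Q\le\frac{1+q}{(1-q)^2}. \tag{14}$$

This holds with or without a gap, and it does not involve A/ρ̄. The accuracy of the LK factor is controlled by X, however large the oscillations are.

Equation (10) also bounds the fitted mass λm*, defined by

$$R(\lambda X_2)/R(\lambda X_1)=A(X_2)/A(X_1).$$

The left side decreases strictly from 1 to 0 with λ, because x coth λx increases with x. The right side is below 1, because kK′ = ∫₀^{π/2} k(cos²t + k²sin²t)^{−1/2}dt increases with k. Thus λ is unique. It is largest for the sharp level and smallest for the flat band b*.

For nearby temperatures, λX coth λX = 1 − X∂_X ln A. The first few terms of Eq. (8) give the following optimal ranges over all single-peaked profiles.

| X | Q | λ |
|---|---|---|
| 1.5 | 0.955 to 1.155 | 0.89 to 1.33 |
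| 2 | 0.982 to 1.056 | 0.96 to 1.12 |
| 3 | 0.998 to 1.007 | 0.995 to 1.015 |

### B. The activation gap

For T₁ < T₂, Eq. (2) defines the measured gap

$$\Delta_A=2k_B\,\frac{\ln[\rho_{\min}(T_2)/\rho_{\min}(T_1)]}{1/T_1-1/T_2}. \tag{15}$$

Let Δ_A[b] denote its value for the flat band P_b, whose minimum is V_b = b⁻¹∫₀^b W(π−ϑ,X)dϑ, with V_0 = W(π,X).

**Result 2.** *Every nonzero profile, of any shape, satisfies Δ_A ≤ Δ_A[0]. A single-peaked profile with gap at least Δ also satisfies Δ_A ≥ Δ_A[a]. Both bounds are attained. If k_BT₂ ≤ ħω_c/(2 ln 3), then*

$$\Delta_A\le\Delta_A[0]<\hbar\omega_c-2k_BT_*,\qquad T_*=\frac{T_1T_2\ln(T_2/T_1)}{T_2-T_1}\in(T_1,T_2). \tag{16}$$

*Derivation.* Take Y = X. Equation (7) and the identity cn(K−z) = k′ sn z/dn z give W(π−ϑ)/W(π) = 1 + Z, where

$$Z=C\,\frac{\operatorname{sn}^2(K\vartheta/\pi)}{\operatorname{dn}^2(K\vartheta/\pi)},\qquad C=\frac{k^2k'^2K'}{E'-k^2K'}=\left[2\,\frac{d\ln K'}{d(k'^2)}\right]^{-1}.$$

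The integral K′ = ∫₀^{π/2}(1 − k′²sin²t)^{−1/2}dt is log-convex in k′², because its integrand is. Since k′² increases with X, C decreases with X. With s = sin²(ϑ/2), Eq. (6) gives

$$Z=C\left(\frac{2K}{\pi}\right)^2s\prod_{j\ge1}\left[\frac{1+s/\sinh^2jX}{1-s/\cosh^2(j-\frac12)X}\right]^2 .$$

Every factor is positive and nonincreasing in X. The logarithmic derivative

$$\partial_s\ln Z=\frac1s+2\sum_{j\ge1}\left[\frac1{\sinh^2jX+s}+\frac1{\cosh^2(j-\frac12)X-s}\right]$$

is also positive and decreasing in X. So ∂_s ln W = [Z/(1+Z)]∂_s ln Z decreases with X. It follows that

$$W(\pi-\vartheta,X_2)/W(\pi-\vartheta,X_1)\ \text{ decreases with }\vartheta\in[0,\pi]. \tag{17}$$

For an arbitrary profile, let φ₁ minimize ρ at T₁. Equations (3) and (17) give

$$\rho_{\min}(T_2)\le\rho(\varphi_1,X_2)\le\frac{W(\pi,X_2)}{W(\pi,X_1)}\,\rho_{\min}(T_1),$$

which is the upper bound. Equation (17) also shows that V_b(X₂)/V_b(X₁) decreases with b. For a single-peaked profile ρ_min = ∫V_b dv, and the lower bound follows.

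To obtain Eq. (16), put L = ħω_c/2k_BT = π²/X and y = e^{−L}. The first expression for W gives

$$V_0=4Le^{-L}S(L),\qquad S=\sum_{j\ge0}\frac{y^{2j}}{(1+y^{2j+1})^2}.$$

The L-derivative of the term j = 0 is 2y/(1+y)³, and that of each later term exceeds −2jy^{2j}. Hence

$$S'>\frac{2y}{(1+y)^3}-\frac{2y^2}{(1-y^2)^2}\ge0\qquad\text{for }y\le\tfrac13.$$

Thus S decreases on heating. Substitution in Eq. (15) proves Eq. (16). ∎

A least-squares slope is a convex combination of the two-point slopes, with weights proportional to (1/T_i − 1/T_j)². The two extremal profiles are the same for every pair of temperatures. They therefore also bound any unweighted Arrhenius fit.

There is a simple lower bound as well. For a single-peaked profile, ρ_min is a positive combination of the functions T⁻¹sech²(ε/2k_BT) with |ε| ≥ Δ/2. Differentiating each of them gives, for T₂ → T₁ = T,

$$\Delta_A\ge\Delta\tanh(\Delta/4k_BT)-2k_BT. \tag{18}$$

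These bounds explain the coexistence. The LK correction is of order e^{−2X}, while the activated minimum is of order exp(−π²Δ/Xħω_c). Both are small near X = 2.

For example, take Δ = 0.8ħω_c and X = 2. Every single-peaked profile then follows Eq. (1) within 6% and has 0.56 < Δ_A/ħω_c < 0.80. Since F ≥ 2ρ̄ sin a/a, its amplitude also exceeds the background ρ̄.

## III. FROM APPROXIMATE TO EXACT LK BEHAVIOR

Some profiles follow Eq. (1) far more closely than Eq. (14) requires. The gap sets a precise limit on how closely.

Let U_j be the Chebyshev polynomials of the second kind. For N ≥ 1, let x_N be the smallest positive zero of U_{N+1} if N is odd, and of its derivative U′_{N+1} if N is even.

**Result 3.** *There is a single-peaked profile with gap at least Δ and Q = 1 + O(e^{−2(N+1)X}) as X → ∞ if and only if*

$$\frac{\Delta}{\hbar\omega_c}\le\frac12+\frac{\arcsin x_N}{\pi}. \tag{19}$$

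*There is one that obeys Eq. (1) exactly, on any interval of temperatures, if and only if Δ ≤ ħω_c/2.*

For odd N the threshold is 1/2 + 1/(2N+4). The first three thresholds are 2/3, 0.634 and 3/5.

*Derivation.* Equations (8) and (11) give

$$Q=\sum_{j\ge0}\beta_j\,\frac{\sinh X}{\sinh(2j+1)X},\qquad\beta_j=\int U_{2j}(\cos b)\,dw(b), \tag{20}$$

with β₀ = 1 and |β_j| ≤ 2j+1. The required accuracy is therefore equivalent to β₁ = … = β_N = 0.

Regard w as a measure in x = cos b and symmetrize it under x → −x. Its support lies in |x| ≥ cos b*. The U_j are orthogonal for the semicircle measure (2/π)(1−x²)^{1/2}dx. So the condition says that w and the semicircle measure have the same moments through degree 2N+1. We now apply the classical extremal argument for quadrature nodes [11].

Define (H, η) = (U_{N+1}, 1) for odd N and (H, η) = (U′_{N+1}, 1−x²) for even N. In both cases H is even, and it is orthogonal to all polynomials of lower degree with respect to η times the semicircle measure. Let H₁ = H/(x² − x_N²). The polynomial ηHH₁ has degree 2N, so matching moments requires

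$$\int(x^2-x_N^2)\,\eta H_1^2\,dw=0.$$

If cos b* > x_N, this forces ∫ηH₁²dw = 0. But ηH₁² has degree 2N−2 and a positive semicircle integral, which is a contradiction. Hence cos b* ≤ x_N, which is Eq. (19).

Conversely, take for w the Gauss rule of the semicircle measure on the zeros of U_{N+1} if N is odd. If N is even, take the Lobatto rule on ±1 and the zeros of U′_{N+1}. Both rules are symmetric, have positive weights, and are exact through degree 2N+1. Their nodes satisfy |x| ≥ x_N. By Eq. (11) they define single-peaked profiles with the required gap.

Finally, suppose that A is proportional to R(λX) on an interval, for some λ > 0. By analyticity this holds for all X > 0. The limit X → ∞ then gives λ = 1 and Q ≡ 1, so Eq. (19) holds for every odd N. Hence Δ ≤ ħω_c/2.

This limit is attained by

$$dP=2F\max(\cos\theta,0)\,\frac{d\theta}{2\pi}. \tag{21}$$

Indeed, max(cos θ, 0) = (cos θ + |cos θ|)/2 has no odd harmonic other than the first. ∎

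The profile (21) conducts nothing over half of each period, yet A = FX/sinh X at every temperature. In contrast, for Δ > 2ħω_c/3 we have β₁ ≥ 4cos²a − 1 > 0, and the leading correction cannot be removed.

When that correction matters, Φ_b is an accurate replacement for the LK factor, whatever the actual single-peaked profile. By Eq. (13), Φ_b = ∫₀¹g(t²sin²b, X)dt is convex in sin²b. Define the T-independent parameter s̄ = sin²b̄ = ∫sin²b dw. Jensen's inequality and the chord bound give

$$\Phi_{\bar b}(X)\le A/F\le(1-\bar s)\,\Phi_0(X)+\bar s\,\Phi_{\pi/2}(X). \tag{22}$$

In terms of s = sin²b, U₂ = 3 − 4s and U₄ = 5 − 20s + 16s². The two sides of Eq. (22) thus have the same β₁, and their β₂ differ by 16s̄(1−s̄) ≤ 4. Therefore

$$A=F\,\Phi_{\bar b}(X)\,(1+\delta),\qquad0\le\delta\le4e^{-4X}+O(e^{-6X}), \tag{23}$$

uniformly in the profile. One extra parameter reduces the error from order e^{−2X} to order e^{−4X}.

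## IV. DISCUSSION

The survival of Eq. (1) does not depend on symmetry or on a single peak. Take any profile with F > 0, and put κ = 2ρ̄/F. After a shift of φ,

$$\rho=\bar\rho+FR(X)\,[\cos\varphi+r_e(\varphi)+r_o(\varphi)],$$

where r_e contains the even harmonics and r_o the odd harmonics with p ≥ 3. Positivity of P bounds the amplitude of the pth harmonic in the bracket by κR(pX)/R(X) ≤ κp e^{−(p−1)X}. For even p we also have |e^{ipφ} − 1| ≤ p|sin φ|. Summing over p gives |r_o| ≤ κS_o and |r_e(φ) − r_e(0)| ≤ κS_e|sin φ|, with

$$S_o=\frac{q(3-q)}{(1-q)^2},\qquad S_e=\frac{4\sqrt q\,(1+q)}{(1-q)^3}.$$

Comparing φ = 0 with φ = π bounds Q from below. The inequality |cos φ| + t|sin φ| ≤ (1+t²)^{1/2} bounds it from above. The result is

$$1-\kappa S_o\le Q\le\sqrt{1+\kappa^2S_e^2}+\kappa S_o. \tag{24}$$

We do not claim that these constants are optimal, but the error is again O(e^{−2X}). A gap above ħω_c/2 gives F ≥ 2ρ̄ cos a, and hence κ ≤ 1/cos a. Large oscillations and a wide gap thus tighten this guarantee.

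We next apply the bounds to the values quoted in Ref. [3]: m* = 0.067m₀, T = 1.9 to 4.3 K, and Δ_A ≈ (1.6 meV/T)B − 0.51 meV. The numbers below are evaluations of our formulas; we have not refitted the data.

First, X ≥ 2 at all these temperatures for B ≤ 0.93 T, a range that includes the three lowest Arrhenius fits. There Eq. (14) enforces the LK formula within 6%, even for a conducting band of zero width. Its survival is therefore not evidence for a separate population of semiclassical states.

Second, Ref. [3] identifies the intercept 0.51 meV with the width of the conducting band. However, the thermal offset 2k_BT_* in Eq. (16) is 0.48 meV over the full temperature range, and at least 0.35 meV for any pair of the measured temperatures. At 0.745 T, Eq. (15) over the full range gives the following.

| Case | Δ_A |
|---|---|
| Sharp level | 0.67 meV |
| Flat band of width 0.51 meV | 0.49 meV |
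| Line reported in Ref. [3] | 0.68 meV |

The reported line matches the sharp level within the rounding of its slope. The fitting windows are not specified in Ref. [3], so this does not establish zero width. It does show that the intercept cannot be read as a width without the thermal correction.

Third, the high-field data allow a test. At 2.17 T, a true gap equal to the reported Δ_A would correspond to a = 0.66. Equation (10) then requires A/R(X) to rise by at least 17% on cooling from 4.3 K to 1.9 K. A closer collapse onto the LK curve would exclude either so wide a gap or one of our assumptions.

All the results are exact within Eq. (3), which takes the mobility gap as an input and leaves F(B) undetermined. The model omits hopping, inelastic percolative transport [12], interaction-induced temperature dependence of the profile [13], and corrections to periodicity at small filling factor. A violation of Eq. (16) or Eq. (24) would signal physics outside Eq. (3), since no choice of line shape could account for it.

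## V. CONCLUSION

We have determined the range of validity of the LK formula in the presence of a mobility gap, for elastic transport at large filling factor. A sharp level and a flat band give optimal bounds on the amplitude, the fitted mass and the activation gap of every single-peaked profile. These bounds turn the observed coexistence of LK and activated behavior into a quantitative consequence of thermal averaging. Exact LK behavior is possible up to a gap of ħω_c/2, and Eq. (19) gives the limit at each finite order. Where the LK factor fails, Eq. (23) replaces it with a controlled error.
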